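# Joint Source–Channel Coding of Gaussian Sources over Gaussian and Discrete Memoryless Channels: The Optimal Third-Order Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the third-order term for sending $k$ samples of a Gaussian memoryless source over $n$ uses of the additive white Gaussian noise channel, under an excess mean-squared distortion criterion and a maximal power constraint. The optimal parameters satisfy
$$nC-kR(d)=\sqrt{nV+k/2}\,Q^{-1}(\epsilon)+\theta\log k+O(1),$$
with $\theta=\frac12$ whenever $n/k$ has a positive finite limit other than one, and $\theta=0$ when $k=n$. For every discrete memoryless channel with a single, positive dispersion, $\theta=\frac12$ at every bandwidth ratio. Thus the third-order terms of source coding and channel coding do not add in general. The converse has two parts: a nearly optimal decoder must be biased, and a biased decoder cannot reuse the same channel outputs efficiently at many source energies.

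## I. Introduction

Third-order terms are known for the two halves of a communication system. Channel coding over the additive white Gaussian noise (AWGN) channel gains $\frac12\log n+O(1)$ beyond the dispersion approximation [1], [2], and so does coding over many discrete memoryless channels (DMCs) [3]. Lossy compression loses $\frac12\log k+O(1)$, both for the Gaussian memoryless source (GMS) [4] and for discrete sources [5].

For joint source–channel coding (JSCC), the dispersion was found by Wang, Ingber and Kochman [6] and by Kostina and Verdú [7]. For a GMS, the information balance of an optimal code is
$$nC-kR(d)=\sqrt{nV+k/2}\,Q^{-1}(\epsilon)+\text{remainder}.$$
For the GMS–AWGN pair, [7, Theorem 19] places the remainder between $O(1)$ and $\log k+\log\log k+O(1)$. Mahmood, Viswanathan and Du [8] removed some logarithmic losses from the general achievability analysis. Mahmood [4] then proved that the remainder is $\frac12\log k+O(1)$ over block erasure channels, and noted that the GMS–AWGN term had not been identified.

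The converse in [4] counts the outputs that are possible under a given erasure pattern. It does not indicate the answer for the AWGN channel, because erasure channels have no logarithmic gain in channel coding. If the AWGN gain survived in JSCC, it would cancel the source loss, and the converse of [7] would be tight. We show that this happens with equal blocklengths and fails at every other bandwidth ratio.

| Channel | Blocklengths | Optimal remainder |
|---|---|---|
| AWGN | $n/k\to b\ne1$ | $\frac12\log k+O(1)$ |
| AWGN | $n=k$ | $O(1)$ |
| Regular DMC (Section II-A) | $n/k\to b$ | $\frac12\log k+O(1)$ |

The main contribution is the converse, Theorem 2. A genie that reveals the source energy to the decoder supplies about $\frac12\log k$ nats, which is the whole quantity at stake. The proof must therefore use the fact that one decoder serves all source energies.

The closest earlier argument of this kind is due to Kochman, Ordentlich and Polyanskiy [9]. They used the fact that one encoder serves all empirical channels, together with a broadcast bound in the style of [10]. This gave an $\Omega(n^{-1/2})$ gap in expected distortion for a binary pair with bandwidth expansion. Our argument works to within $O(1)$ nats and covers both expansion and compression.

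## II. Preliminaries

Logarithms are natural, $Q$ is the standard normal tail function, and $\varphi$ is the standard normal density. The letters $K$ and $\kappa$ denote positive constants independent of $n$, whose values may change. We write $\asymp$ for equality up to such constants. Block superscripts are omitted, and all maps are Borel.

By scaling, we take $S\sim\mathcal N(0,I_k)$, so that $R(d)=\frac12\log(1/d)$ for $0<d<1$. A code consists of an encoder $X=f(S)$ and a decoder $Z=g(Y)$, possibly using shared randomness independent of the source and channel. It is a $(d,\epsilon,n,k)$ code if $\mathbb P[\|S-Z\|^2>kd]\le\epsilon$. Let $\epsilon^*(n,k,d)$ be the infimum of the attainable $\epsilon$.

A sequence of triples $(n,k,d)$ with $n\to\infty$ is *critical with ratio* $b\in(0,\infty)$ if
$$n/k\to b,\qquad nC-kR(d)=O(\sqrt n).$$
Then $d\to\delta:=e^{-2bC}$. Constants may depend on the sequence. Define
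$$\epsilon_\theta(n,k,d)=Q\left(\frac{nC-kR(d)-\theta\log k}{\sqrt{nV+k/2}}\right).\tag{1}$$

### A. Channel Random Variable

The AWGN channel is $Y=X+N$, with $N\sim\mathcal N(0,I_n)$ and $\|X\|^2\le nP$ for a fixed $P>0$. Its capacity and dispersion are
$$C=\tfrac12\log(1+P),\qquad V=\frac{P(P+2)}{2(1+P)^2}.$$

We call a DMC *regular* if the information density has the same variance $V>0$ under all capacity-achieving input distributions. This includes every DMC with a unique optimal input and positive dispersion. Zero transition probabilities are allowed. For either type of channel, $W_x$ is the output law given the input block $x$.

**Lemma 1.** For large $n$ there are a probability measure $\nu$ on output blocks and a function $\imath(x;y)$ with the following properties. For every input block $x$, with $\|x\|^2=nP$ in the AWGN case,
$$W_x(dy)\le e^{\imath(x;y)}\nu(dy),\tag{2}$$
$$W_x[\imath>a]\le Q\left(\frac{a-nC}{\sqrt{nV}}\right)+\frac K{\sqrt n}\qquad(a\in\mathbb R),\tag{3}$$
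$$W_x[a<\imath\le a+1]\le\frac K{\sqrt n}\qquad(a\ge nC-n^{3/4}).\tag{4}$$

*Proof:* See Appendix A, which uses the output net of Tomamichel and Tan [3].

### B. Source Random Variable

Write $\Upsilon=\|S\|^2/k$ and $U=S/\|S\|$. These are independent, and $U$ has the uniform law $\mu$ on the unit sphere. Define the *level* of an inner product $c$ by
$$\ell(c)=-\tfrac k2\log(1-c_+^2),\qquad c_+=\max\{c,0\}.$$

For a unit vector $z$, the density of $\langle U,z\rangle$ is
$$p_k(c)=\frac{\Gamma(k/2)}{\sqrt\pi\,\Gamma((k-1)/2)}(1-c^2)^{(k-3)/2}.$$
Uniformly for $c$ in compact subsets of $(0,1)$,
$$p_k(c)\asymp\sqrt k\,e^{-\ell(c)},\qquad \mathbb P[\langle U,z\rangle\ge c]\asymp\frac{e^{-\ell(c)}}{\sqrt k}.\tag{5}$$
The first estimate is Stirling's formula. The second follows by comparison with the elementary integral $\int_c^1xp_k(x)\,dx$.

**Lemma 2.** Along a critical sequence, suppose that on a fixed neighborhood of $\upsilon=1$,
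$$\left|F_k(\upsilon)-kR(d)-\theta\log k-\tfrac k2(\upsilon-1)\right|\le K\big(1+k(\upsilon-1)^2\big).$$
Let $(J,\Xi)$ be independent of $\Upsilon$. Suppose that $\mathbb E|\Xi|=O(1)$ and that $J$ is within Kolmogorov distance $O(n^{-1/2})$ of $\mathcal N(nC,nV)$. Then
$$\mathbb P[J+\Xi\le F_k(\Upsilon)]=\epsilon_\theta(n,k,d)+O(n^{-1/2}),$$
and the same holds with strict inequality.

*Proof:* By [4, Proposition 1], the local expansion places $F_k(\Upsilon)$ within Kolmogorov distance $O(k^{-1/2})$ of $\mathcal N(kR(d)+\theta\log k,k/2)$. Condition on $(J,\Xi)$ and substitute this normal law. Its density is $O(k^{-1/2})$, so deleting $\Xi$ costs $O(k^{-1/2})$. Finally substitute the normal law for $J$. ∎

## III. Achievability Results

*Description of the codes:* For general blocklengths we use the random code of Li and Anantharam [11] with spherical reproductions. For the AWGN channel with $k=n$, we send only the direction of the source:
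$$X=\sqrt{nP}\,\frac S{\|S\|},\qquad Z=\sqrt{k(1-d)}\,\frac Y{\|Y\|}.\tag{6}$$

**Theorem 1 (Achievability).** For the AWGN channel or a regular DMC, every critical sequence satisfies
$$\epsilon^*(n,k,d)\le\epsilon_{1/2}(n,k,d)+O(n^{-1/2}).\tag{7}$$
For the AWGN channel with $k=n$,
$$\epsilon^*(n,n,d)\le\epsilon_0(n,n,d)+O(n^{-1/2}).\tag{8}$$

*Proof:* See Appendix B.

*Discussion of Theorem 1:* The bound (7) is a direct application of the methods of [4], [8]. The code (6) is Goblick's uncoded scheme [12], normalized to meet the power constraint on every block. Uncoded schemes under an excess-distortion criterion were studied in [7], [13].

In (6), a source block of higher energy needs a smaller angle between $X$ and $Y$, but the decoder acts in the same way at every energy. The converse shows that this reuse cannot be reproduced under bandwidth mismatch.

## IV. Converse Results

We call the system *unmatched* if the channel is a regular DMC, or if it is the AWGN channel and $b\ne1$.

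**Theorem 2 (Converse).** For an unmatched system, every critical sequence satisfies
$$\epsilon^*(n,k,d)\ge\epsilon_{1/2}(n,k,d)-O(n^{-1/2}).\tag{9}$$
For the AWGN channel with $b=1$, the same bound holds with $\epsilon_0$ in place of $\epsilon_{1/2}$.

*Proof:* See Appendix E. The second assertion is essentially the converse of [7, Theorem 19].

**Corollary 1 (Optimal third-order term).** Fix $\epsilon\in(0,1)$.

(a) Let $n/k\to b\in(0,\infty)$, and let $d^*(n,k)$ be the infimum of the $d$ for which a $(d,\epsilon,n,k)$ code exists. Then
$$nC-kR(d^*)=\sqrt{nV+k/2}\,Q^{-1}(\epsilon)+\theta\log k+O(1),\tag{10}$$
where $\theta=\frac12$ for an unmatched system and $\theta=0$ for the AWGN channel with $k=n$.

(b) Fix $d\in(0,1)$, and let $k^*$ be the largest $k$ for which a $(d,\epsilon,n,k)$ code exists. For a regular DMC, or for the AWGN channel with $C\ne R(d)$,
$$nC-k^*R(d)=\sqrt{nV+k^*/2}\,Q^{-1}(\epsilon)+\tfrac12\log k^*+O(1).$$

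*Proof:* See Appendix F.

*Discussion of Theorem 2:* The proof rests on two propositions. In the first, $z(y)$ is the direction of the reproduction at output $y$. The weights $h_i(u,\cdot)$ describe a *cluster* of outputs that serves the source direction $u$ at level $t_i$. By (5), the quantity $m_i(u)$ is the mass of this cluster relative to the area of a cap at that level.

**Proposition 1 (Packing across levels).** Fix $q\in(0,1]$ and a compact set $\mathcal J\subset(0,\infty)$. There is $K$ such that the following holds for all large $k$.

Let $t_i=t_0+i$ for $1\le i\le L$, where $t_0/k\in\mathcal J$ and $L\le k^{3/4}$. Let $\nu$ be a probability measure, and let $z(y)$ be a unit vector in $\mathbb R^k$ for each $y$. For unit vectors $u$, let $h_i(u,y)\in[0,1]$, and let $v_i(u)$ be a unit vector orthogonal to $u$. Suppose that $h_i(u,y)>0$ only if
$$t_i\le\ell(\langle u,z(y)\rangle)<t_i+1\quad\text{and}\quad\langle v_i(u),z(y)\rangle\ge q.\tag{11}$$
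Put $m_i(u)=\sqrt k\,e^{t_i}\int h_i(u,y)\,\nu(dy)$. If all nonzero values of the functions $m_i$ lie in $[m,\Gamma m]$, for some $m>0$ and $\Gamma\ge1$, then
$$\sum_{i=1}^L\int m_i\,d\mu\le K(1+\log\Gamma).\tag{12}$$

*Proof:* See Appendix C. The coupling used there is modeled on Gaussian successive refinement [14].

The cap estimate (5) bounds each term of (12) by a constant. Proposition 1 bounds the whole sum, provided that each cluster leans in some direction orthogonal to $u$. The second proposition supplies this direction.

**Proposition 2 (Bias of nearly optimal decoders).** Consider an unmatched system with $n/k\to b$, and put $\delta=e^{-2bC}$. For each $n$, let $(f,g)$ be a deterministic code and let $P^0_{SY}$ be the law it induces. Let $(S,Y)$ have any law $P_{SY}$ such that, with $Z=g(Y)$,
$$D(P_{SY}\|P^0_{SY})=o(n),\qquad \mathbb E\|S-Z\|^2\le k\delta+o(n).\tag{13}$$
Then
$$\liminf_{n\to\infty}\frac1n\,\mathbb E\big\|\mathbb E[Z|S]-(1-\delta)S\big\|^2>0.$$

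*Proof:* See Appendix D.

The optimal Gaussian test channel satisfies $\mathbb E[Z|S]=(1-\delta)S$. Proposition 2 says that an unmatched deterministic code cannot imitate this identity, even after conditioning on an event of probability $e^{-o(n)}$.

The AWGN case is the difficult one. Hybrid digital–analog codes attain the Shannon limit [15], [16], so $Z$ need not be close to a function of $S$. We use an approximate form of the classical fact that Gaussian conditionals with constant variances force linear regressions [17]. We also use a conditioning step in the spirit of the pinning lemma [18].

*Scope:* The AWGN results cover every fixed bandwidth ratio. They leave open the window in which $n/k\to1$ with $k\ne n$, and hence the case $C=R(d)$ of Corollary 1(b). There the theorems place the remainder between $O(1)$ and $\frac12\log k+O(1)$.

## Appendix A: Proof of Lemma 1

For the AWGN channel, take $\nu=\mathcal N(0,(1+P)I_n)$ and $\imath=\log(dW_x/d\nu)$. By rotational symmetry, $\imath$ is distributed as a sum of $n$ i.i.d. variables with mean $C$, variance $V$ and finite third moment. The Berry–Esseen theorem gives (3) and (4).

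For a DMC, discard unreachable outputs, so that the optimal output law $\varrho^*$ is positive. For an input distribution $\pi$, let $\xi$ be its Euclidean distance from the set of optimal inputs. The quadratic decay theorem [19, Theorem 1] and compactness give $I(\pi,W)\le C-\kappa\xi^2$.

For integer vectors $j$, put $w_j=c_\eta e^{-\eta\|j\|^2}$, where $c_\eta$ makes these weights sum to $\frac12$. Put $\varrho_j=\varrho^*+j/\sqrt n$ and $w=\frac12(n+1)^{-|\mathcal X|}$. Choose a probability measure
$$\nu\ge\sum_jw_j\varrho_j^{\otimes n}+w\sum_\pi(\pi W)^{\otimes n}.$$
The sums run over the $j$ for which $\varrho_j$ is a distribution and over input types. Let $x$ have type $\pi$, and fix a small $\xi_0>0$.

*Case $\xi\le\xi_0$.* Choose $j$ with $\|\varrho_j-\pi W\|\le K/\sqrt n$, so that $\|j\|^2\le K(1+n\xi^2)$. Set $\imath=\log\big(W_x/(w_j\varrho_j^{\otimes n})\big)$, which satisfies (2). For small enough $\eta$, its mean is
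$$nI(\pi,W)+nD(\pi W\|\varrho_j)-\log w_j\le nC-\kappa n\xi^2+K.$$
By regularity, its variance is $nV\tau^2$, where
$$|1/\tau-1|\le K(\xi+n^{-1/2})\le\tfrac12.$$
The summands are bounded, so Berry–Esseen gives (4). With $z=(a-nC)/\sqrt{nV}$, it also gives
$$W_x[\imath>a]\le Q\big(z/\tau+\kappa\sqrt n\,\xi^2\big)+K/\sqrt n.$$
Completing the square in $\xi$ shows that the argument of $Q$ is at least $z-\Delta$, where
$$\Delta=\min\big\{|z|/2,\ K(|z|+z^2)/\sqrt n\big\}.$$
Since $Q(z-\Delta)-Q(z)\le\Delta\varphi(z/2)\le K/\sqrt n$, (3) follows.

*Case $\xi>\xi_0$.* Set $\imath=\log\big(W_x/(w(\pi W)^{\otimes n})\big)$. Its mean is at most $n(C-\kappa)$. Its variance is at most $Kn$, because information variances are uniformly bounded on fixed finite alphabets. Chebyshev's inequality gives $W_x[\imath>nC-n^{3/4}]\le K/n$. This proves (3) and (4) for $a\ge nC-n^{3/4}$. For smaller $a$, the right side of (3) exceeds one. ∎

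## Appendix B: Proof of Theorem 1

A reproduction $\sqrt{k(1-d)}\,z$, with $\|z\|=1$, meets the distortion constraint exactly when $\langle U,z\rangle\ge c(\Upsilon)$, where
$$c(\upsilon)=\frac{\upsilon+1-2d}{2\sqrt{\upsilon(1-d)}},\qquad 1-c(\upsilon)^2=\frac d\upsilon\left(1-\frac{(\upsilon-1)^2}{4d(1-d)}\right).$$
On a fixed neighborhood of $1$, the value $c(\upsilon)$ stays in a compact subset of $(0,1)$, and
$$\ell(c(\upsilon))=kR(d)+\tfrac k2(\upsilon-1)+O\big(k(\upsilon-1)^2\big).\tag{14}$$
The probability that $\Upsilon$ leaves this neighborhood is exponentially small.

*Proof of (7).* Let $\rho(\upsilon)=\mu\{z:\langle u,z\rangle\ge c(\upsilon)\}$, which does not depend on $u$. Take any input law, with information density $\imath_0$. By [11, Theorem 4], some code with codewords in its support has excess-distortion probability at most
$$\mathbb E\left[\frac1{1+\rho(\Upsilon)e^{\imath_0}}\right]=\mathbb P[\imath_0+\Xi\le-\log\rho(\Upsilon)].$$
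Here $\Xi$ is standard logistic, as in [8], and $\imath_0,\Xi,\Upsilon$ are independent. By (5) and (14), the function $-\log\rho$ satisfies the hypothesis of Lemma 2 with $\theta=\frac12$.

For a DMC, take i.i.d. optimal inputs and $J=\imath_0$. For the AWGN channel, take the input uniform on the power sphere. Its output density is at most $K$ times that of $\mathcal N(0,(1+P)I_n)$ [20]. Thus $\imath_0\ge\imath-\log K$, and we take $J=\imath$. In both cases Lemma 2 gives (7).

*Proof of (8).* For the code (6), put $N_1=\langle N,U\rangle$ and $\|N\|^2-N_1^2=n-1+\zeta$. The variables $N_1$, $\zeta$ and $S$ are independent, and
$$\Lambda:=\ell\left(\frac{\langle U,Y\rangle}{\|Y\|}\right)=\frac n2\log\left(1+\frac{(\sqrt{nP}+N_1)_+^2}{n-1+\zeta}\right).$$
Outside an event of exponentially small probability, Taylor's theorem gives $\Lambda=J+\Xi$, where
$$J=nC+\frac{2\sqrt{nP}\,N_1-P\zeta}{2(1+P)},\qquad|\Xi|\le K(1+N_1^2+\zeta^2/n).$$
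Set $\Xi=0$ on the exceptional event. Then $\mathbb E|\Xi|=O(1)$. Also $J$ has variance $nV+O(1)$, and Berry–Esseen applied to $\zeta$ gives the required normal approximation.

For $\Upsilon$ near $1$, excess distortion is the event $\Lambda<\ell(c(\Upsilon))$. Now apply (14) and Lemma 2 with $\theta=0$. ∎

## Appendix C: Proof of Proposition 1

We couple one source direction for each level to a common output, and bound the second moment of the number of clusters containing that output.

*Step 1: The coupling.* For $1\le i\le L+1$, let $c_i=(1-e^{-2(t_0+i)/k})^{1/2}$. These numbers stay in a compact subset of $(0,1)$. The intervals $\mathcal I_i=[c_i,c_{i+1})$ have length $\asymp1/k$, and the first condition in (11) says that $\langle u,z(y)\rangle\in\mathcal I_i$.

Let $e_1,\dots,e_{L+1}$ be orthonormal, put $a_i=c_i/c_{i+1}$, and define
$$u_1^0=e_1,\qquad u_{i+1}^0=a_iu_i^0+\sqrt{1-a_i^2}\,e_{i+1}.$$
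These are unit vectors with $\langle u_i^0,u_j^0\rangle=c_i/c_j$ for $i\le j$. Draw $\xi_i$ uniformly from $\mathcal I_i$, independently for $1\le i\le L$, and set
$$z^0=\xi_1e_1+\sum_{i<L}\frac{\xi_{i+1}-a_i\xi_i}{\sqrt{1-a_i^2}}\,e_{i+1}+\zeta e_{L+1}.$$
Each coefficient in the sum has square $O(1/k)$, and $L/k\to0$. We can therefore choose $\zeta\ge0$ so that $\|z^0\|=1$. By induction, $\langle z^0,u_i^0\rangle=\xi_i$.

Draw $Y\sim\nu$ independently. Apply an orthogonal map chosen uniformly among those that send $z^0$ to $z(Y)$, and let $U_i$ be the image of $u_i^0$. Put $H_i=h_i(U_i,Y)$.

*Step 2: Densities.* Given $Y=y$, the joint law of the $U_i$ is invariant under orthogonal maps fixing $z=z(y)$. Hence $U_i$ has density $1/(|\mathcal I_i|\,p_k(\langle u,z\rangle))$ with respect to $\mu$ on the band $\langle u,z\rangle\in\mathcal I_i$. By (5), this density is $\asymp\sqrt k\,e^{t_i}$. Therefore
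$$\mathbb EH_i\asymp\int m_i\,d\mu.\tag{15}$$

Fix $j=i+r$ with $r\ge1$, and let $a=c_i/c_j$, so that $1-a^2\asymp r/k$. Let $\mu_a$ be the rotation-invariant law of a pair of unit vectors $(u,u')$ with inner product $a$. Under $\mu_a$, the inner products $(x,x')=(\langle u,z\rangle,\langle u',z\rangle)$ have density
$$\frac{k-2}{2\pi\sqrt{1-a^2}}\left(1-x'^2-\frac{(x-ax')^2}{1-a^2}\right)^{(k-4)/2}.$$
On $\mathcal I_i\times\mathcal I_j$ we have $x-ax'=O(1/k)$, so this density is $\asymp k^{3/2}r^{-1/2}e^{-t_j}$.

Under our coupling the same inner products have density $\asymp k^2$. Given the inner products, the two laws agree by invariance. Thus, given $Y=y$,
$$\frac{d\,\mathrm{Law}(U_i,U_j)}{d\mu_a}\le K\sqrt{rk}\,e^{t_j}.\tag{16}$$

*Step 3: A separating event.* Let $w=(U_j-aU_i)/\sqrt{1-a^2}$, a unit vector orthogonal to $U_i$. Since $\xi_i\le\xi_j$, there is a constant $\kappa_0>0$ with
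$$\langle w,z\rangle\ge\xi_j\sqrt{\frac{1-a}{1+a}}\ge\kappa_0\sqrt{r/k}.$$
Define the following event, which depends only on the pair $(U_i,U_j)$:
$$\mathcal A=\left\{\langle w,v_i(U_i)\rangle\ge\tfrac12\kappa_0q\sqrt{r/k}\right\}.$$
We use the standard bound that a coordinate of a uniform unit vector in $\mathbb R^p$ exceeds $x>0$ with probability at most $e^{-px^2/2}$.

Under $\mu_a$, given $u$, the vector $w$ is uniform on the unit sphere of $u^\perp$. Hence $\mu_a(\mathcal A\mid u)\le e^{-\kappa r}$. Moreover, $\int h_i(u,y)h_j(u',y)\,\nu(dy)$ vanishes if $m_i(u)=0$, and it is always at most $\Gamma m\,e^{-t_j}/\sqrt k$. By (16) and (15),
$$\mathbb E[H_iH_j1_{\mathcal A}]\le K\sqrt r\,\Gamma m\,e^{-\kappa r}\mu\{m_i>0\}\le K\sqrt r\,\Gamma e^{-\kappa r}\,\mathbb EH_i.\tag{17}$$

Under our coupling, condition on $(Y,U_i,\xi_j)$. Let $z_\perp$ be the normalized projection of $z$ onto $U_i^\perp$. Then
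$$w=\alpha z_\perp+\sqrt{1-\alpha^2}\,\Omega,$$
where $\alpha\ge\kappa_0\sqrt{r/k}$ is fixed and $\Omega$ is uniform on the unit sphere of $\{z,U_i\}^\perp$. If $H_i>0$, then $\langle z_\perp,v_i(U_i)\rangle\ge q$ by (11). In that case $\mathcal A^c$ requires $\langle\Omega,v_i(U_i)\rangle\le-\frac12\kappa_0q\sqrt{r/k}$. Thus
$$\mathbb E[H_iH_j1_{\mathcal A^c}]\le e^{-\kappa r}\,\mathbb EH_i.\tag{18}$$

*Step 4: The second moment.* Combining (17), (18) and $H_j\le1$, and decreasing $\kappa$, gives
$$\mathbb E[H_iH_{i+r}]\le\min\{1,K\Gamma e^{-\kappa r}\}\,\mathbb EH_i.$$
Sum over $i$ and $r$. With $H=\sum_iH_i$, we obtain
$$(\mathbb EH)^2\le\mathbb EH^2\le K(1+\log\Gamma)\,\mathbb EH.$$
Together with (15), this proves (12). ∎

## Appendix D: Proof of Proposition 2

For random vectors or matrices, write $\|\xi\|_2^2=\mathbb E\|\xi\|^2$ and $\langle\xi,\xi'\rangle_2=\mathbb E\langle\xi,\xi'\rangle$. Matrices carry the Frobenius norm. Write $\xi\approx\xi'$ if $\|\xi-\xi'\|_2^2=o(n)$.

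We use Talagrand's Gaussian transportation inequality [21] in the following form.

**(T)** Suppose that $\xi\in\mathbb R^p$, $p=O(n)$, and $D(P_{\xi|\omega}\|\mathcal N(0,I_p)\mid P_\omega)=o(n)$. Then there is a standard Gaussian vector $G\approx\xi$, independent of $\omega$, such that given $\omega$, each of $G$ and $\xi$ is almost surely a function of the other. Consequently,
$$\|\xi\|_2^2=p+o(n),\qquad h(\xi|\omega)=\tfrac p2\log(2\pi e)+o(n).$$

Here $G$ is obtained by successive conditional quantile transforms. The one-dimensional inequality and the chain rule bound $\|G-\xi\|_2^2$ by twice the divergence.

Put $X=f(S)$ and $\bar Z=\mathbb E[Z|S]$. If the proposition fails, then along a subsequence
$$\bar Z\approx(1-\delta)S.\tag{19}$$
By (13) and the chain rule,
$$D(P_S\|\mathcal N(0,I_k))=o(n),\qquad D(P_{Y|S}\|W_X\mid P_S)=o(n).\tag{20}$$
In particular, $\|S\|_2^2=k+o(n)$, $h(S)=\frac k2\log(2\pi e)+o(n)$, and $\|Z\|_2^2=O(n)$.

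### Discrete channels

Fix $r$, and draw $Y_1,\dots,Y_r$ independently from $P_{Y|S}$, given $S$. By (19), the estimator $\sum_ig(Y_i)/(r(1-\delta))$ of $S$ has squared error at most $Kk/r+o(n)$, with $K$ independent of $r$. The Gaussian entropy bound gives
$$I(S;Y_1,\dots,Y_r)\ge\tfrac k2\log(r/K)-o(n).$$
On the other hand, (20) gives
$$I(S;Y_1,\dots,Y_r)\le H(X)+rD(P_{Y|S}\|W_X\mid P_S)\le n\log|\mathcal X|+o(n).$$
These bounds conflict when $r$ is large.

### The AWGN channel

By (20) and (T), $Y-X\approx N$ for a standard Gaussian $N$ independent of $S$. Hence $\|Y\|_2^2\le n(1+P)+o(n)$ and $I(S;Y)\le nC+o(n)$. It follows that $h(S|Y)\ge\frac k2\log(2\pi e\delta)-o(n)$. With (13), this gives
$$D(P_{S|Y}\|\mathcal N(Z,\delta I_k)\mid P_Y)=o(n).$$

For the rest of this appendix, divide $S$ and $Z$ by $\sqrt\delta$. Relation (19) is unchanged, and (T) gives standard Gaussian vectors $N$ and $M$ with
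$$Y\approx X+N,\quad N\text{ independent of }S;\qquad S\approx Z+M,\quad M\text{ independent of }Y.\tag{21}$$

Given $S$, the vector $Z$ is a function of $N$. Given $Y$, the vector $X$ is a function of $M$. Their Hermite expansions can be written as
$$Z=\bar Z+AN+\Delta,\qquad X=\bar X+BM+\tilde\Delta.$$
Here $\bar X=\mathbb E[X|Y]$, the matrix $A=A(S)$ is $k\times n$, and the matrix $B=B(Y)$ is $n\times k$. The terms $\Delta$ and $\tilde\Delta$ contain the degrees two and higher.

*Step 1: The higher-degree terms vanish.* Fix $\rho\in(0,1)$, and put $\lambda^2=(1-\rho)/(1+\rho)$. Let $G$ be a fresh standard Gaussian vector and let $N'=\rho N+\sqrt{1-\rho^2}\,G$. Obtain $Y'$ from $(S,N')$ by the map that gives $Y$ from $(S,N)$. Then $(S,Y')$ has the law of $(S,Y)$, and
$$\tilde Y:=\frac{Y'-\rho Y-(1-\rho)\bar X}{\sqrt{1-\rho^2}}\approx\lambda(X-\bar X)+G.\tag{22}$$

Data processing gives $I(Y;Y'|S)\le I(N;N')=-\frac n2\log(1-\rho^2)$. Hence $h(\tilde Y|Y,S)\ge\frac n2\log(2\pi e)-o(n)$. Bound $h(\tilde Y|Y)$ using a centered Gaussian density whose covariance $\Sigma\succeq I$ is a function of $Y$. This yields
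$$2I(S;Y'|Y)\le\mathbb E\log\det\Sigma+\mathbb E[\tilde Y^{\mathsf T}\Sigma^{-1}\tilde Y]-n+o(n).\tag{23}$$

For a function $\phi$ of $(Y,Y')$, define its gain by
$$\mathcal G(\phi)=\|S-Z\|_2^2-\|S-Z-\phi\|_2^2.$$
We have
$$h(S|Y)=\tfrac k2\log2\pi+\tfrac12\|S-Z\|_2^2-o(n),$$
$$h(S|Y,Y')\le\tfrac k2\log2\pi+\tfrac12\|S-Z-\phi\|_2^2.$$
Using (22) and (23) with $\Sigma=I$, we obtain, uniformly in $\phi$,
$$\mathcal G(\phi)\le2I(S;Y'|Y)+o(n)\le\lambda^2\|X-\bar X\|_2^2+o(n).\tag{24}$$

Take $\phi_0=(g(Y')-Z)/2$. The two reproductions have the same mean-squared error, so the parallelogram identity gives $\mathcal G(\phi_0)=\|\phi_0\|_2^2$. Hermite terms of degree $j$ have correlation $\rho^j$. Since $(1-\rho)/2=\lambda^2/(1+\lambda^2)$,
$$\|\phi_0\|_2^2\ge\frac{\lambda^2}{1+\lambda^2}\big(\|A\|_2^2+(1+\rho)\|\Delta\|_2^2\big).$$
Thus (24) implies
$$\|A\|_2^2+(1+\rho)\|\Delta\|_2^2\le(1+\lambda^2)\big(\|B\|_2^2+\|\tilde\Delta\|_2^2\big)+o(n).$$

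This argument used only the two conditional Gaussian approximations and $O(n)$ second moments. It therefore also holds with $(A,\Delta)$ and $(B,\tilde\Delta)$ exchanged. Add the two inequalities, let $n\to\infty$, and then let $\rho\to1$. This shows that $\Delta\approx0$ and $\tilde\Delta\approx0$. The separate inequalities then give
$$Z\approx\bar Z+AN,\qquad X\approx\bar X+BM,\qquad\beta:=\|B\|_2^2=\|A\|_2^2+o(n).\tag{25}$$

*Step 2: The two matrices agree.* Fix $\rho$ again. We now know that
$$\tilde Y\approx\lambda BM+G,\qquad\phi_0\approx\tfrac12A(N'-N),\qquad\mathcal G(\phi_0)=\frac{\lambda^2\beta}{1+\lambda^2}+o(n).$$
Let $x_i$ be the eigenvalues of $\lambda^2BB^{\mathsf T}$, so that $\mathbb E\sum_ix_i=\lambda^2\beta$. Using $\Sigma=I+\lambda^2BB^{\mathsf T}$ in (23) gives
$$\mathcal G(\phi_0)\le\mathbb E\sum_i\log(1+x_i)+o(n).$$
Since $x^2/(1+x)\le2(x-\log(1+x))$ for $x\ge0$, it follows that
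$$\mathbb E\sum_i\frac{x_i^2}{1+x_i}\le2\lambda^4\beta+o(n).\tag{26}$$
The matrix $B_\lambda=\Sigma^{-1}B$ therefore satisfies
$$\|B_\lambda\|_{\rm op}\le\frac1{2\lambda},\qquad\|B-B_\lambda\|_2^2=\frac1{\lambda^2}\mathbb E\sum_i\frac{x_i^3}{(1+x_i)^2}\le2\lambda^2\beta+o(n).\tag{27}$$

Consider the linear estimator $\phi_1=\lambda B_\lambda^{\mathsf T}\tilde Y$. The operator norm bound gives $\phi_1\approx\lambda B_\lambda^{\mathsf T}(\lambda BM+G)$. By a Gaussian calculation and (26),
$$\mathcal G(\phi_1)=\mathbb E\sum_i\frac{x_i}{1+x_i}+o(n)\ge\lambda^2\beta-2\lambda^4\beta-o(n).$$

The best estimator $\phi^*=\mathbb E[S-Z|Y,Y']$ has gain at most $\lambda^2\beta+o(n)$ by (24). Also $\mathcal G(\phi^*)-\mathcal G(\phi)=\|\phi^*-\phi\|_2^2$ for every $\phi$. Applying this to $\phi_0$ and $\phi_1$ gives
$$\|\phi_0-\phi_1\|_2^2\le6\lambda^4\beta+o(n).$$
Up to $\approx$, the difference $\phi_0-\phi_1$ is a function of $(S,Y)$ plus the orthogonal term
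$$\lambda\left(\frac A{1+\lambda^2}-B_\lambda^{\mathsf T}\right)G.$$
Hence $\|A/(1+\lambda^2)-B_\lambda^{\mathsf T}\|_2^2\le6\lambda^2\beta+o(n)$. Combine this with (27), let $n\to\infty$, and then let $\lambda\to0$. We obtain
$$A(S)\approx B(Y)^{\mathsf T}.\tag{28}$$

*Step 3: Freezing the matrix.* Extend $(S,Y)=(S_0,Y_0)$ to a Markov chain
$$\dots,\ S_{-1},\ Y_{-1},\ S_0,\ Y_0$$
in which each adjacent source–output pair has law $P_{SY}$. Put $I_m=I(S_{-m};Y_0)$. For $m\ge1$, data processing gives
$$I(S_{-m};S|Y)=I(S_{-m};S)-I_m\le I_{m-1}-I_m.$$
The right sides sum to at most $I_0=O(n)$. By the triangle inequality,
$$\|A(S_{-m})-A(S)\|_2\le2m\|A-B^{\mathsf T}\|_2.$$

Let $\bar m\to\infty$ so slowly that $\bar m(A-B^{\mathsf T})\approx0$. Choose $m\le\bar m$ to minimize $I_{m-1}-I_m$, and put $\omega=S_{-m}$. Then $\omega-S-Y$ is a Markov chain, and
$$A(\omega)^{\mathsf T}\approx B,\qquad I(\omega;S|Y)=o(n).$$
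Conditioning on $\omega$ increases the divergence of $P_{S|Y}$ from $\mathcal N(Z,I_k)$ by exactly $I(\omega;S|Y)$. By (T), there is a standard Gaussian $M_1$, independent of $(Y,\omega)$, with $S-Z\approx M_1$.

Choose $L\to\infty$ so slowly that
$$L^2(S-Z-M)\approx0,\quad L^2(S-Z-M_1)\approx0,\quad L^2(\bar Z-(1-\delta)S)\approx0.\tag{29}$$
Let $\Pi$ be the Frobenius projection onto the convex set of matrices with operator norm at most $L$. Put $H=\Pi(A(\omega)^{\mathsf T})$. By (27), $\Pi(B)\approx B$. Since $\Pi$ is a contraction, $H\approx\Pi(B)$. Therefore $\|H\|_2^2=\beta+o(n)$, and
$$X-\bar X\approx BM\approx\Pi(B)M\approx\Pi(B)M_1\approx HM_1.\tag{30}$$
The second and fourth approximations use independence of the Gaussian vector from the matrices. The third uses (29).

*Step 4: Two power constraints.* We have $\|S\|_2^2=k/\delta+o(n)$, so (21) gives $\|Z\|_2^2=k(1-\delta)/\delta+o(n)$. By (19) and (25),
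$$\beta=\|Z\|_2^2-\|\bar Z\|_2^2+o(n)=k(1-\delta)+o(n).\tag{31}$$

Comparing $\bar X$ with the linear estimator $PY/(1+P)$ gives the first constraint:
$$\beta=\|X-\bar X\|_2^2+o(n)\le\frac{nP}{1+P}+o(n).\tag{32}$$

For the second, let $\psi$ be either $H^{\mathsf T}X$ or $H^{\mathsf T}HS$. Both are functions of $(S,\omega)$ with $\|\psi\|_2=O(L^2\sqrt n)$. Since $\mathbb E[Z|S,\omega]=\bar Z$, (29) gives
$$\delta\langle\psi,S\rangle_2=\langle\psi,S-Z\rangle_2+o(n)=\langle\psi,M_1\rangle_2+o(n).$$
For either choice, $\langle\psi,M_1\rangle_2=\|H\|_2^2+o(n)$. For the first choice this follows from (30). For the second it follows by replacing $S$ with $Z+M_1$, as (29) permits. In both calculations $M_1$ is independent of $(\bar X,Z,H)$.

Thus $\langle X,HS\rangle_2$ and $\|HS\|_2^2$ both equal $\beta/\delta+o(n)$, and
$$0\le\|X-HS\|_2^2\le nP-\beta/\delta+o(n).\tag{33}$$

Now $\delta=(1+P)^{-b}$. Substituting (31) into (32) and (33) gives
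$$1-(1+P)^{-b}\le\frac{bP}{1+P},\qquad(1+P)^b-1\le bP.$$
By the strict Bernoulli inequalities, the first is false for $b<1$ and the second is false for $b>1$. This contradicts $b\ne1$. ∎

## Appendix E: Proof of Theorem 2

By fixing the shared randomness, choose a sequence of deterministic codes whose excess-distortion probabilities are within $1/n$ of $\epsilon^*$. In the AWGN case, append one coordinate so that every input has energy exactly $(n+1)P$, and rename $n+1$ as $n$. This preserves $b$ and changes (1) by $O(n^{-1/2})$.

Let $z(y)=g(y)/\|g(y)\|$, with an arbitrary unit vector used when $g(y)=0$. Define
$$T=\tfrac k2\log(\Upsilon/d),\qquad\Lambda=\ell(\langle U,z(Y)\rangle),\qquad\imath=\imath(X;Y),\qquad\gamma=\tfrac12\log k.$$
The squared distance from $S$ to the ray through $z(Y)$ is $k\Upsilon e^{-2\Lambda/k}$. Successful reproduction therefore implies $\Lambda\ge T$.

The chi-squared density and Stirling's formula show that $T$ has density at most $K/\sqrt k$. Let $\mathcal T=[nC-n^{2/3},nC+n^{2/3}]$. Criticality and a chi-squared tail bound give $\mathbb P[T\notin\mathcal T]=O(n^{-1/2})$. Write $f_t(u)$ for the channel input when $(T,U)=(t,u)$.

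*Step 1: The cap bound.* The direction $U$ is independent of $T$. By (2) and (5), for $t\in\mathcal T$ and $0\le a\le\gamma$,
$$\mathbb P[\imath\le t+a\le\Lambda\mid T=t]\le e^{t+a}\int\mu\{u:\ell(\langle u,z(y)\rangle)\ge t+a\}\,\nu(dy)\le\frac K{\sqrt k}.\tag{34}$$
By (3) and Lemma 2 with a normal $J$,
$$\mathbb P[\imath>T+\theta\log k]\le1-\epsilon_\theta(n,k,d)+O(n^{-1/2}),\qquad\theta\in\{0,\tfrac12\}.\tag{35}$$
Taking $a=\theta=0$ proves the assertion for $b=1$.

Now assume that the system is unmatched. For integers $0\le j,l\le\gamma$, let
$$E_{jl}=\{T+\gamma-j-1<\imath\le T+\gamma-j,\quad T+l\le\Lambda<T+l+1\}.$$
Use (35) with $\theta=\frac12$, and (34) with $a=0$ and $a=\gamma$. It then suffices to prove
$$\sum_{j,l}\mathbb P[E_{jl},\,T\in\mathcal T]=O(n^{-1/2}).\tag{36}$$

Put $p(t,u)=\mathbb P[E_{jl}\mid T=t,U=u]$, suppressing $j$ and $l$. By (4), $p(t,u)\le K/\sqrt n$ for $t\in\mathcal T$. When $p(t,u)>0$, let $\beta(t,u)$ be the projection onto $u^\perp$ of
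$$\mathbb E[z(Y)\mid E_{jl},\,T=t,\,U=u].$$

*Step 2: Unbiased clusters are rare.* We claim that there is $q>0$ such that, for all large $n$, all $j,l$ and all $t\in\mathcal T$,
$$\mathbb P[E_{jl},\ \|\beta(t,U)\|<2q\mid T=t]\le1/n.\tag{37}$$

Otherwise, along a subsequence, (37) fails for some $q\to0$ and some choices of $t,j,l$. Apply the following code to a fresh standard Gaussian source:
$$s\mapsto f_t(s/\|s\|),\qquad y\mapsto\sqrt{k(1-\delta)}\,z(y).$$
Its pair $(U,Y)$ has the law of the original pair given $T=t$. Condition on the event in (37), viewed as an event of $(U,Y)$. The resulting law has divergence at most $\log n$ from the unconditioned law, and $\|S\|$ keeps its distribution.

On this event $\Lambda/k\to bC$ uniformly, so $\langle U,z(Y)\rangle\to\sqrt{1-\delta}$ uniformly. Since also $\|\beta(t,U)\|\to0$ uniformly,
$$\mathbb E\|S-Z\|^2=k\delta+o(n),\qquad\mathbb E\big\|\mathbb E[Z|S]-(1-\delta)S\big\|^2=o(n).$$
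This contradicts Proposition 2 and proves (37).

*Step 3: Packing the biased clusters.* Fix $j$ and $l$. Call $(t,u)$ *active* if
$$p(t,u)\ge e^{-(j+l)/2}/\sqrt n\quad\text{and}\quad\|\beta(t,u)\|\ge2q.$$
For an active pair, let $v=\beta(t,u)/\|\beta(t,u)\|$. Let $F(t,u)$ be the set of outputs $y$ for which $E_{jl}$ holds and $\langle v,z(y)\rangle\ge q$. For other pairs, let $F(t,u)$ be empty and choose any unit $v\perp u$. Put $p'(t,u)=W_{f_t(u)}(F(t,u))$.

A random variable bounded above by one, with mean at least $2q$, is at least $q$ with probability at least $q$. Thus $qp\le p'\le p$ on active pairs. By (2), the weights
$$h(t,u,y)=e^{-(t+\gamma-j)}\,1_{F(t,u)}(y)\,\frac{dW_{f_t(u)}}{d\nu}(y)$$
lie in $[0,1]$. They satisfy (11) at level $t+l$, and
$$\sqrt k\,e^{t+l}\int h(t,u,y)\,\nu(dy)=e^{j+l}p'(t,u).$$
The ratio of any two nonzero values of this quantity is at most $\Gamma=Ke^{(j+l)/2}$.

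For each $\tau\in[0,1)$, apply Proposition 1 to the levels $t+l$ with $t\in(\tau+\mathbb Z)\cap\mathcal T$. There are at most $2n^{2/3}+1\le k^{3/4}$ such levels. Integrating over $\tau$ gives
$$\int_{\mathcal T}\int p'(t,u)\,\mu(du)\,dt\le K(1+j+l)e^{-(j+l)}.$$

The density bound for $T$ now controls the active pairs. The remaining pairs have small $p$ or are covered by (37). Hence
$$\mathbb P[E_{jl},\,T\in\mathcal T]\le\frac{K(1+j+l)e^{-(j+l)}}{\sqrt k}+\frac{e^{-(j+l)/2}}{\sqrt n}+\frac1n.$$
Summing over $0\le j,l\le\gamma$ gives $O(n^{-1/2})+O(n^{-1}\log^2n)$. This proves (36), and hence (9). ∎

## Appendix F: Proof of Corollary 1

In the cases of part (a), Theorems 1 and 2 give $\epsilon^*=\epsilon_\theta+O(n^{-1/2})$ along every critical sequence. Let $\Delta_n$ be the remainder in (10), and suppose that $\Delta_n\to+\infty$ or $\Delta_n\to-\infty$ along a subsequence. Put
$$a_n=\operatorname{sign}(\Delta_n)\min\{|\Delta_n|/2,\log n\},$$
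and choose $d$ so that
$$nC-kR(d)=\sqrt{nV+k/2}\,Q^{-1}(\epsilon)+\theta\log k+a_n.$$
This sequence is critical, and
$$\epsilon^*(n,k,d)=\epsilon-\big(\varphi(Q^{-1}(\epsilon))+o(1)\big)\frac{a_n}{\sqrt{nV+k/2}}.$$
If $\Delta_n\to+\infty$, then eventually $d<d^*$ and $\epsilon^*<\epsilon$. If $\Delta_n\to-\infty$, then eventually $d>d^*$ and $\epsilon^*>\epsilon$. Both contradict the definition of $d^*$, which proves (a).

For (b), the separation theorem and its strong converse [7] give $k^*/n\to C/R(d)$. The system is therefore unmatched. Since $d^*(n,k^*)\le d\le d^*(n,k^*+1)$, applying (a) at $k^*$ and $k^*+1$ completes the proof. ∎
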